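\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{problem}{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\FF}{\mathbb{F}_2}

\title{$5$-choosability of graphs with crossings at distance three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a graph drawn in the plane is $5$-choosable whenever its crossings are pairwise at distance at least $3$. The previous bound, due to Dvo\v{r}\'ak, Lidick\'y and Mohar, was $15$. Some vertices may have lists of size four, provided that they are at distance at least $5$ from each other and at least $4$ from the crossings. The proof is algebraic, and it also shows that these graphs have Alon--Tarsi number at most $5$.
\end{abstract}

Planar graphs are $5$-choosable by a theorem of Thomassen~\cite{Tho}. Dvo\v{r}\'ak, Lidick\'y and Mohar~\cite{DLM} extended this to graphs drawn with crossings that are pairwise at distance at least $15$. Here a crossing is identified with the set of the four ends of its edges, and distances between sets of vertices are measured in the graph. We lower their bound to $3$.

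\begin{theorem}\label{thm-main}
If a graph is drawn in the plane and any two of its crossings are at distance at least $3$, then it is $5$-choosable.
\end{theorem}

Given a list $L(v)$ of colors for each vertex $v$, a graph $G$ is \emph{$L$-colorable} if it has a proper coloring in which each vertex gets a color from its list. It is \emph{$k$-choosable} if this holds whenever all lists have size at least $k$. We work with the \emph{graph polynomial} $\prod_{uv\in E(G)}(x_u-x_v)$, which is defined up to sign.

\begin{theorem}[Alon and Tarsi~\cite{AT}]\label{thm-at}
If the monomial $\prod_v x_v^{d_v}$ has a nonzero coefficient in the graph polynomial of $G$, then $G$ is $L$-colorable whenever $|L(v)|>d_v$ for all $v\in V(G)$.
\end{theorem}

The \emph{Alon--Tarsi number} of $G$ is the least $k$ for which there is such a monomial with all exponents smaller than $k$. Zhu~\cite{Zhu} proved that it is at most $5$ for planar graphs. Theorem~\ref{thm-main} is a consequence of the following statement.

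\begin{theorem}\label{thm-poly}
Let $G$ be a graph drawn in the plane and let $N\subseteq V(G)$. Suppose that any two crossings are at distance at least $3$, each vertex of $N$ is at distance at least $4$ from each crossing, and any two vertices of $N$ are at distance at least $5$. Then the graph polynomial of $G$ contains, with an odd coefficient, a monomial in which the vertices of $N$ have exponent at most $3$ and all other vertices have exponent at most $4$.

In particular, $G$ is $L$-colorable whenever $|L(v)|\ge4$ for $v\in N$ and $|L(v)|\ge5$ for $v\notin N$.
\end{theorem}

The list coloring conclusion was proved in~\cite{DLM} with the distances $15$, $13$ and $11$ in place of $3$, $4$ and $5$. The bound on the Alon--Tarsi number appears to be new for any distance. By a result of Schauz~\cite{Sch}, it implies that the graphs in Theorem~\ref{thm-main} are even online $5$-choosable.

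Some condition on $N$ is needed, as Voigt~\cite{Voi} found planar graphs that are not $4$-choosable. Recently, Dvo\v{r}\'ak and Smith-Roberge~\cite{DS} showed that every planar graph has a set of linearly many vertices on which lists of size four suffice; there, the set cannot be prescribed.

The graph $K_6$ shows that the crossings cannot be allowed to share vertices. Graphs whose crossings are pairwise at distance at least $1$ are called \emph{IC-planar}. They are $5$-colorable by Kr\'al' and Stacho~\cite{KS} and $6$-choosable by Yang, Wang, Wang and Lih~\cite{YWWL}; see~\cite{HLWY} for a strengthening of the latter result. The best possible form of Theorem~\ref{thm-main} would be a positive answer to the following question.

\begin{problem}\label{prob}
Is every IC-planar graph $5$-choosable?
\end{problem}

We do not settle this problem, nor its version for distance $2$. Thus the least distance for which Theorem~\ref{thm-main} holds is $1$, $2$ or $3$.

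Section~\ref{sec-planar} sets up the algebraic rules and illustrates them on planar graphs. Section~\ref{sec-term} contains the terminology for drawings. In Section~\ref{sec-main} we state an inductive version of Theorem~\ref{thm-poly}, which is proved in Section~\ref{sec-proof}.

\section{Planar graphs}\label{sec-planar}

From now on, each vertex also stands for its variable and all polynomials are over $\FF$. An edge $uv$ thus contributes the factor $u+v$. Each vertex $u$ has a \emph{capacity} $f(u)\ge0$. A monomial is \emph{allowed} if no exponent in it exceeds the corresponding capacity, and a polynomial \emph{survives} if it contains an allowed monomial. We always compute modulo the relations $u^{f(u)+1}=0$, so a polynomial survives exactly when it is nonzero. A vertex of capacity $0$ is equal to zero.

We \emph{reduce} polynomials by the following rules. In each of them, if the result survives, then so does the original polynomial.
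\begin{itemize}
\item[(R1)] Multiply by any polynomial.
\item[(R2)] Cancel a factor $u^j$ with $j\le f(u)$, and lower $f(u)$ by $j$. Together with (R1), this lets us lower capacities at will.
\item[(R3)] Pass to the coefficient of an allowed monomial in some of the variables, or to a sum of such coefficients.
\item[(R4)] \emph{Saving an edge.} If $f(h)\le2$, replace a factor $u+h$ by $u^3$. This is multiplication by $u^2+uh+h^2$, because $h^3=0$.
\item[(R5)] \emph{Tying.} If $f(u)=f(u')=1$, cancel a factor $u+u'$ and substitute $u$ for $u'$ everywhere. Indeed, if $F=F_0+uF_1+u'F_2+uu'F_3$, then $(u+u')F=(u+u')F_0+uu'(F_1+F_2)$, while the substitution turns $F$ into $F_0+u(F_1+F_2)$.
\item[(R6)] Suppose that $f(\tau)=1$ and that $\tau$ occurs only in a factor
$$(\tau+w)\prod_{h\in A}(\tau+h)^{m_h},\qquad m_h\in\{1,2\}.$$
Replace this factor by $\prod_{h\in A}h^2$. To do so, raise each $m_h$ to $2$ by (R1), use $(\tau+h)^2=h^2$, and take the coefficient of $\tau$.
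\end{itemize}

Rule (R6) expresses Thomassen's idea~\cite{Tho} of reserving two colors for a vertex; edge factors of the form $x^2-y^2$ were used for this purpose by Kozik and Podkanowicz~\cite{KP}. Rule (R4) corresponds to choosing a color outside the list of a neighbor, as in~\cite{DLM} and~\cite{BL}. Rule (R5) is modeled on an argument of Postle and Thomas~\cite{PT}, who delete a whole path whose vertices share two reserved colors. Its advantage over the coloring argument is that there are no lists that have to agree.

A set of edges is \emph{free over} a set $X$ of vertices if the product of its factors contains an allowed monomial with no variable from $X$. The product is homogeneous, so the coefficient of this monomial, viewed as a polynomial in $X$, equals $1$. Hence, if these edges share only vertices of $X$ with the rest of the graph, then they can be discarded by (R3).

Let us see how the rules give the theorem of Zhu. Consider a plane near-triangulation with outer cycle $v_1\ldots v_n$. Give capacity $0$ to $v_1$ and $v_n$, capacity $2$ to the other outer vertices and capacity $4$ to the interior ones, and omit the edge $v_1v_n$. If the outer cycle has a chord, then by induction the part cut off by the chord is free over its ends. Otherwise, the edge $v_1v_2$ lowers the capacity of $v_2$ to $1$. Then (R6) with $\tau=v_2$ and $w=v_3$ deletes $v_2$ and leaves its interior neighbors with capacity $2$, and induction applies again.

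\section{Drawings with crossings}\label{sec-term}

All graphs are simple. As usual, two edges that cross have no common end, and no three edges cross at one point. A \emph{kite} of a crossing is a $4$-cycle of uncrossed edges bounding a disc that contains the two crossing edges and nothing else.

Following the approach of~\cite{DLM}, we treat the crossings and the vertices of $N$ together. A \emph{special set} is either the set of the four ends of a crossing or the closed neighborhood of a vertex of $N$. This crossing or vertex is the \emph{center} of the set. The hypotheses of Theorem~\ref{thm-poly} say exactly that
\begin{itemize}
\item[(D)] special sets with distinct centers are at distance at least $3$.
\end{itemize}

Suppose that $G$ is drawn in a closed disc bounded by a cycle $C=v_1\ldots v_n$ of uncrossed edges. Vertices not on $C$ are \emph{interior}. The vertices of $C$ are ordered by their indices. A \emph{cut} is a path of uncrossed edges that has both ends on $C$, is otherwise disjoint from $C$, and is not an edge of $C$. A \emph{chord} is a cut of length one; in particular, chords are uncrossed. A cut divides $G$ into two subgraphs that intersect in the cut. The one containing the edge $v_1v_n$ is the \emph{near side}, and the other is the \emph{far side}. If each crossing has a kite and every face inside $C$ and outside the kites is a triangle, then $G$ is \emph{triangulated}.

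\section{Near-planar graphs}\label{sec-main}

A \emph{canvas} consists of a graph $G$ drawn in a disc with outer cycle $C=v_1\ldots v_n$ as above and a set $N$ of interior vertices, such that every crossing has a kite, (D) holds, and each special set $S$ satisfies one of the following conditions.
\begin{itemize}
\item[(S0)] $S\cap C=\emptyset$.
\item[(S1)] $v_n\notin S$, and $S\cap C$ is $\{v_1\}$, $\{v_2\}$, $\{v_1,v_2\}$ or $\{v_2,v_3\}$. If the center of $S$ is a crossing, then $S\cap C=\{v_1,v_2,v_3\}$ is permitted as well.
\item[(S2)] The center of $S$ is a crossing, $S\cap C$ is $\{v_i\}$ or $\{v_i,v_{i+1}\}$, and there is a cut $v_ixv_j$ with $x\in S$, $v_j\notin S$ and $j>i$ whose far side contains the crossing. This cut is a \emph{shield} of $S$.
\end{itemize}
The vertices $v_1$ and $v_n$ are the \emph{roots} and have capacity $0$. The other vertices of $C$ have capacity $2$, the vertices of $N$ have capacity $3$, and all remaining vertices have capacity $4$. Let $P(G)$ be the product of $u+v$ over all edges $uv$ other than $v_1v_n$. The canvas is \emph{good} if $P(G)$ survives, that is, if these edges are free over the roots.

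\begin{theorem}\label{thm-gen}
Every canvas is good.
\end{theorem}

We outline the proof. We delete $v_2$ as in Section~\ref{sec-planar} for as long as this keeps the special sets away from the outer cycle. When $v_2$ has a neighbor in a kite, we try to tie two consecutive vertices of the kite to $v_2$ and delete them together with it, which destroys the crossing. This can fail when the kite has neighbors further along $C$. In that case either we can cut the kite off, or such a neighbor yields a shield. Since we always work at the beginning of $C$, a shielded kite can be approached again only through its shield, and it then ends up in one of the positions (S1), where it can be destroyed. Each step deletes only vertices within distance one of a special set, and so it exposes only vertices within distance two. This is the source of the bound $3$.

Let us first derive our main result.

\begin{proof}[Proof of Theorem~\ref{thm-poly}]
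By (D), no edge is crossed twice. Give each crossing a kite by drawing four edges alongside its half-edges. If one of these edges is already present, then it is uncrossed and we redraw it. The new edges join vertices of the same special set, so (D) is preserved. Surround the drawing by a new triangle $C$. We obtain a canvas in which all special sets satisfy (S0), and its polynomial survives by Theorem~\ref{thm-gen}. Hence so does its factor $\prod_{uv\in E(G)}(u+v)$, which is the graph polynomial of $G$ modulo $2$. The last assertion follows from Theorem~\ref{thm-at}.
\end{proof}

\section{The proof of Theorem~\ref{thm-gen}}\label{sec-proof}

We begin by showing that it suffices to consider triangulated canvases.

\begin{lemma}\label{lem-triang}
Every canvas is a subgraph of a triangulated canvas with the same outer cycle, the same crossings and the same set $N$.
\end{lemma}
\begin{proof}
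Make the graph connected by adding paths of length five. Consider an inner face outside the kites, with boundary walk $f_1\ldots f_l$. Draw in it two nested cycles $r_1\ldots r_l$ and $s_1\ldots s_l$ and a vertex $c$, together with the edges $r_if_i$, $r_if_{i+1}$, $s_ir_i$, $s_ir_{i+1}$ and $s_ic$ (indices modulo $l$). A path through $c$ between two old vertices has length at least six. Any other path is mapped by $r_i,s_i\mapsto f_i$ to a walk that is no longer. Hence the distance bounds $3$, $4$ and $5$ are preserved. The new vertices are interior, so (S0)--(S2) are preserved as well.
\end{proof}

Suppose that Theorem~\ref{thm-gen} is false. For the rest of the paper, let $G$, with outer cycle $C=v_1\ldots v_n$, be a triangulated canvas that is not good. Choose it with as few special sets as possible, and subject to that, with as few vertices as possible. Call a canvas \emph{smaller} if it has fewer special sets than $G$, or if it is triangulated, has no more special sets, and has fewer vertices. By Lemma~\ref{lem-triang}, all smaller canvases are good.

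We specify a new canvas by listing its outer cycle from one root to the other. Only those vertices of $N$ that are still interior are kept in $N$. We will often use the following observation.

\medskip\noindent{\bf ($*$)}~~\emph{Divide $G$ along a cut, and let $S$ be a special set containing no inner vertex of the cut. Then $S$ lies in the same side as its center, and so does any shield of $S$, because the middle vertex of the shield is not on the cut. Hence {\rm (S0)} and {\rm (S2)} carry over to a new canvas as long as the vertices of $C$ keep their order, no end of the shield is deleted, and no further vertex of $S$ is put on the outer cycle.}

\begin{lemma}\label{lem-basic}
{\rm (a)} Every triangle $T\ne C$ of uncrossed edges bounds a face.

{\rm (b)} The cycle $C$ has no chord.
\end{lemma}
\begin{proof}
(a) Let $T$ be an innermost counterexample. Deleting the interior of $T$ gives a smaller canvas, so it suffices to show that the edges inside $T$ are free over $T$. If a vertex $z\in N$ inside $T$ is adjacent to all of $T$, then it is the only vertex inside $T$, and the monomial $z^3$ will do. Otherwise, at most one special set with center inside $T$ meets $T$, and it does so in at most two vertices. Write $T=t_1t_2t_3$ so that this intersection, if any, is $\{t_1\}$ or $\{t_1,t_2\}$. Then $T$ with its interior is a smaller canvas. Its polynomial is $t_2^2$ times the product over the edges inside $T$, and so these edges are free over $T$.

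(b) Let $v_iv_j$ be a chord with $i<j$. We claim that its near side, with outer cycle $v_1\ldots v_iv_j\ldots v_n$, and its far side, with outer cycle $v_i\ldots v_j$, are canvases. By ($*$), only a set $S$ satisfying (S1) needs checking. If its center is in the near side, then its vertices on $C$ keep their positions. If it is in the far side, then $i\le2$ and the positions decrease by $i-1$. In this case $v_j\notin S$, for otherwise $(i,j)=(1,3)$ and the center lies inside the triangle $v_1v_2v_3$, contrary to (a). Thus both sides are good. The far side can be discarded, and hence $G$ is good, a contradiction.
\end{proof}

The next lemma describes what is left after a special set has been destroyed.

\begin{lemma}\label{lem-rem}
Let $S$ be a special set. Let $B=b_1\ldots b_m$ be a cycle whose edges do not cross each other, and let $H$ consist of the vertices and edges drawn entirely in the closed disc bounded by $B$. Suppose that every other special set with center in $H$ satisfies {\rm (S0)} or {\rm (S2)} with respect to $B$. Let $D$ be a connected set of vertices of $H$ such that
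\begin{itemize}
\item every vertex of $D$ is within distance one of $S$;
\item $D\cap B=\{b_2,\ldots,b_r\}$ with $2\le r<m$, and in $H$ the set $D$ has no neighbor among $b_{r+2},\ldots,b_m$;
\item if the center of $S$ is a crossing of $H$, then $D$ contains two consecutive vertices of its kite, and if it is a vertex of $H$, then it lies in $D$ or has a neighbor in $D$.
\end{itemize}
Give capacity $0$ to $b_1$ and $b_m$, give capacity $2$ to the other vertices of $H-D$ that lie on $B$ or have a neighbor in $D$, and keep the remaining capacities. Then the product over the edges of $H-D$ other than $b_1b_m$ survives.
\end{lemma}
\begin{proof}
If the center of $S$ is a crossing of $H$, delete its two edges. This changes neither $H-D$ nor the set of neighbors of $D$, and $D$ stays connected. Contract $D$ to a vertex $\delta$ of the outer cycle and delete parallel edges, keeping those of the outer cycle. Let $b_1=n_0,n_1,\ldots,n_p=b_{r+1}$ be the neighbors of $\delta$ in order. Join each $n_{i-1}$ to $n_i$ by a new path of length three drawn alongside $n_{i-1}\delta n_i$, and delete $\delta$.

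The resulting graph contains $H-D$, and its outer cycle consists of the new paths followed by $b_{r+1}\ldots b_m$. By (D), no neighbor of $D$ belongs to another special set, and no vertex of $D$ is an end of a shield of another special set. Hence this graph is a canvas with the stated capacities. It has fewer special sets than $G$, and so it is good.
\end{proof}

We usually apply Lemma~\ref{lem-rem} as follows. Suppose that the vertices of $D$ have been tied to a single variable $\tau$. Suppose also that the only remaining factors containing $\tau$ are $\tau+b_{r+1}$ and, for each neighbor $h$ of $D$ inside $B$, one or two copies of $\tau+h$, where $h$ has capacity $4$. (A neighbor may instead have capacity $2$ and no such factor.) Then (R6) and Lemma~\ref{lem-rem} show that the polynomial survives. We call this \emph{removing} $D$.

Next, we consider $4$-cycles near special sets.

\begin{lemma}\label{lem-four}
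Let $Q$ be a $4$-cycle of uncrossed edges.
\begin{itemize}
\item[\rm (a)] If $Q$ contains an edge of a kite or a vertex of $N$, then the edges with an end inside $Q$ are free over $Q$.
\item[\rm (b)] If $Q$ contains an edge of a kite and two vertices not in this kite, then the crossing of the kite lies outside $Q$.
\end{itemize}
Moreover,
\begin{itemize}
\item[\rm (c)] a vertex $s$ not in a special set $S$ has at most two neighbors in $S$, and if it has two, then they are joined by an uncrossed edge.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Write $Q=b_1b_2b_3b_4$ so that $b_2b_3$ is an edge of the kite or $b_2\in N$. When all vertices of $Q$ are set to zero, the edges from $b_2$ and $b_3$ lower the capacity of each of their neighbors inside $Q$ by at most two. The claim follows from Lemma~\ref{lem-rem} with $D=\{b_2,b_3\}$.

(b) Otherwise, deleting the vertices inside $Q$ gives a canvas with fewer special sets, and $G$ is good by (a).

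(c) Let $S$ have a kite $abcd$, and suppose that $s$ is adjacent to $a$ and $c$. The triangle $sac$ encloses one of $b$ and $d$, say $b$. By (a), we can discard the interior of the cycle $sabc$. Now $b$ is an interior vertex with at most four neighbors, so it can be discarded too. What remains is a canvas with fewer special sets, a contradiction. This proves (c) for crossings.

Let the center of $S$ be $z\in N$, and suppose that $s$ has nonadjacent neighbors $h,h'\in S$. The cycle $shzh'$ is induced, so it has a vertex inside. Replacing its interior by the edge $hh'$ gives a smaller canvas, and $G$ is good by (a). Hence the neighbors of $s$ in $S$ are pairwise adjacent. Three of them would form a triangle separating $s$ from $z$, contrary to Lemma~\ref{lem-basic}(a).
\end{proof}

We now turn to the beginning of $C$. Let $v=v_2$ and $w=v_3$, and let $v_1,u_1,\ldots,u_m,w$ be the neighbors of $v$ in their order around $v$. We call $u_1,\ldots,u_m$ the \emph{children} of $v$. They are interior vertices by Lemma~\ref{lem-basic}(b) and (S1)--(S2), and $m\ge1$ because a triangle is good. The edge $v_1v$ lowers the capacity of $v$ to $1$. We use two basic operations.

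\medskip\noindent\emph{Stripping.} Suppose that $v$ is in no special set. Then (R6) reduces $P(G)$ to $P(G-v)$, where $G-v$ has outer cycle $v_1u_1\ldots u_mw\ldots v_n$. Consequently, \emph{$G-v$ is not a canvas}.

\medskip\noindent\emph{Splitting.} Let $vu_it$ be a cut with $t\ne v_1$, and suppose that the edges $vu_1,\ldots,vu_i$ are uncrossed and $u_1,\ldots,u_i\notin N$. Let $G_1$ be its near side without $v$, with outer cycle $v_1u_1\ldots u_it\ldots v_n$. Let $G_2$ be its far side, with outer cycle $u_iv\ldots t$. Multiplying by $\prod_{j\le i}(v+u_j)$ turns the edges $vu_1,\ldots,vu_i$ into $\prod_{j\le i}u_j^2$. What remains of $P(G)$ is $P(G_1)$ times $v\Pi$, where $\Pi$ is the product over the edges of $G_2$ not on the cut. For $u_i=t=0$, the polynomial $v\Pi$ equals $P(G_2)$. Consequently, \emph{$G_1$ and $G_2$ are not both good}.

\medskip
If no special set contained $v$ or a child of $v$, then $G-v$ would be a canvas. (Note that if $v$ is the last vertex of a shield, then the middle vertex of that shield is a child of $v$.) So some special set $S$ contains $v$ or a child of $v$. It is unique by (D), and \emph{we fix it from now on}. The other special sets contain neither $v_1$ nor $v$, and so they satisfy (S0) or (S2). In what follows, every vertex that we delete from $C$ is within distance one of $S$, and every vertex of $G$ that we put on an outer cycle is within distance two of $S$. By (D) and ($*$), the other special sets therefore keep satisfying (S0) or (S2), and we need to keep track of $S$ only.

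The next lemma replaces the far side of a cut of length two by a single linear factor. For planar graphs, more precise results of this kind were obtained by Gordinowicz and Twardowski~\cite{GT}.

\begin{lemma}\label{lem-lin}
Let $vqt$ be a cut with $q\in S$ and $t\ne v_1$ whose near side contains the center of $S$. Then the product $\Pi$ over the edges of the far side other than $vq$ and $qt$ reduces to $v+\lambda q+t$ for some $\lambda\in\FF$.
\end{lemma}
\begin{proof}
With outer cycle $qv\ldots t$, the far side is a smaller canvas. Thus $v\Pi$ survives when $q=t=0$ and $v$ has capacity $2$. Hence there is an allowed monomial in the variables other than $v,q,t$ whose coefficient in $\Pi$ contains the term $1$ or the term $v$. This coefficient is homogeneous, so it is either $1$ or a linear form containing $v$. Using the outer cycle $v\ldots tq$ instead, we obtain a coefficient that is either $1$ or a linear form containing $t$. If one of the two coefficients is $1$, multiply it by $v+t$. Otherwise, one of the two forms or their sum contains both $v$ and $t$.
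\end{proof}

We first exclude the case that $v$ itself lies in $S$.

\begin{lemma}\label{lem-top}
$v\notin S$.
\end{lemma}
\begin{proof}
Suppose that $v\in S$. Then $S\cap C\subseteq\{v_1,v,w\}$ and $v_n\notin S$. In each case we show that $G$ is good. Whenever we lower the capacity of a vertex to $1$, its edge to $v_1$, if any, accounts for one unit of the decrease.

\textbf{The center of $S$ is a vertex $z$.} If $w\notin S$, lower the capacity of $z$ to $1$, tie $z$ to $v$, and remove $\{v,z\}$. If $w\in S$, then $v_1\notin S$. Lower the capacity of $w$ to $1$ and tie $w$ to $v$. The edges $zv$ and $zw$ now give $(z+\tau)^2=z^2$, which leaves $z$ with capacity $1$. Multiply by $z+\tau$ and tie $z$ as well. By Lemma~\ref{lem-basic}(a), $z$ is the only common neighbor of $v$ and $w$, so we can remove $\{v,w,z\}$.

In the remaining cases, the center of $S$ is a crossing.

\textbf{$w\in S$.} Lower the capacity of $w$ to $1$, tie $w$ to $v$, and remove $\{v,w\}$.

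\textbf{$S\cap C=\{v\}$.} Let $x$ be the first child of $v$ in $S$; then $vx$ is an edge of the kite. Suppose that $x$ has a neighbor $t\in C\setminus\{v_1,v\}$, and split along $vxt$. The crossing lies in $G_2$, where $S$ meets the outer cycle in its first two vertices. Thus $G_1$ and $G_2$ are smaller canvases, a contradiction. Hence $x$ has no such neighbor. Lower its capacity to $1$, tie it to $v$, and remove $\{v,x\}$.

\textbf{$S\cap C=\{v_1,v\}$.} Write the kite as $abcd$, where $a=v_1$ and $b=v$. Then $u_1=d$ and $u_2=c$.

Suppose first that $d$ has no neighbor on $C$ other than $a$ and $b$. Eliminate $b$ by (R6), so that all its children have capacity $2$. The edges $ad$ and $ac$ then lower the capacities of $d$ and $c$ to $1$. The graph $G-b-ac$ has outer cycle $adcu_3\ldots u_mw\ldots v_n$. By Lemma~\ref{lem-four}(c), none of $u_3,\ldots,u_m$ is adjacent to $d$. Let $t$ be the last neighbor of $c$ on this cycle. If $ct$ is a chord of the cycle, then its far side is a smaller canvas, and we discard it. The outer cycle is now $adct\ldots v_n$. Tie $c$ to $d$ and remove $\{d,c\}$.

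Hence we can assume that $d$ has a neighbor on $C$ after $b$; let $s$ be the first one. The near side $G_1$ of the cut $ads$, with outer cycle $ads\ldots v_n$, is a smaller canvas. Thus $d^2P(G_1)$ survives when $d$ has capacity $4$. Let $G_2$ be the far side without $a$; its outer cycle is $dbw\ldots s$. The edges $ab$ and $ac$ leave $b$ and $c$ with capacities $1$ and $3$. It suffices to reduce the product $\Pi$ over the edges of $G_2$ other than $ds$ to $d$ or $d^2$, without changing the capacities of $d$ and $s$.

Suppose that $c$ is adjacent to $s$. Then $cds$ bounds a face, and Lemma~\ref{lem-lin} for the cut $bcs$ reduces $\Pi$ to
$$(b+d)(b+c)(c+d)(c+s)(b+\lambda c+s).$$
If $\lambda=0$, then the coefficient of $c^3$ is $(b+d)^2(b+s)=d^2(b+s)$, and the coefficient of $b$ in it is $d^2$. If $\lambda=1$, then the coefficient of $b$ is $(c^2+cs+ds)(c+d)(c+s)$, and the coefficient of $c^3$ in it is $d$.

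Suppose now that $c$ is not adjacent to $s$. Multiply by $b+d$, which turns the edge $bd$ into $d^2$. We need to show that the rest of $\Pi$ survives when $d=s=0$. The edge $cd$ then lowers the capacity of $c$ to $2$. If $c$ has no neighbor on $C$ other than $a$ and $b$, lower its capacity to $1$, tie it to $b$, and remove $\{b,c\}$ from $G_2$. Otherwise, let $t$ be the last neighbor of $c$ on $C$, and apply Lemma~\ref{lem-lin} to the cut $bct$. Now $b$ occurs only in
$$(b+c)(b+\lambda c+t)=b\bigl((1+\lambda)c+t\bigr)+c(\lambda c+t).$$
This reduces to $ct$: for $\lambda=0$ take the coefficient of $b^0$, and for $\lambda=1$ take the coefficient of $b$ and multiply by $c$. So $c$ and $t$ both have capacity $1$, and we tie them using the edge $ct$. The remaining graph has outer cycle $dct\ldots s$. The vertex $t$ is incident with no chord of $C$, and it is not adjacent to $d$ by the choice of $s$. Hence we can remove $\{c,t\}$.
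\end{proof}

Thus $v$ is in no special set, and it has a child in $S$.

\begin{lemma}\label{lem-disj}
$S\cap C=\emptyset$.
\end{lemma}
\begin{proof}
Otherwise, either $S\cap C=\{v_1\}$, or $S$ has a shield $v_ixv_j$ with $i\ge3$. In the first case, Lemmas~\ref{lem-four}(c) and~\ref{lem-basic}(a) show that $u_1$ is the only child in $S$. Then $G-v$ is a canvas in which $S$ satisfies (S1), a contradiction.

In the second case, $v$ is not in the far side of the shield, so the only child in $S$ is $x$. Split along $vxv_j$. Then $G_1$ is a smaller canvas. The edge $xv_i$ divides $G_2$ into two parts, with outer cycles $xv\ldots v_i$ and $xv_i\ldots v_j$. The first part does not contain the crossing. In the second part, $S$ meets the outer cycle in its first two or three vertices. Both parts are thus smaller canvases. The first can be discarded, and so $G_2$ is good, a contradiction.
\end{proof}

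Let $k=u_j$ be the first child in $S$. By Lemmas~\ref{lem-four}(c) and~\ref{lem-basic}(a), the only other child that may lie in $S$ is $u_{j+1}$. List the neighbors of $k$ in their order around $k$, starting with $v$ and continuing with the predecessor of $k$ on the path $v_1u_1\ldots u_mw$. If the center of $S$ is a crossing, write its kite as $kxyx'$ so that $x,y,x'$ appear in this order. Note that $x$ is not a child of $v$: if $u_{j+1}\in S$, then $u_{j+1}$ is last in the list, and so $u_{j+1}=x'$.

\begin{lemma}\label{lem-first}
The following statements hold.
\begin{itemize}
\item[\rm (a)] No child $u_i$ with $i<j$ has a neighbor in $C\setminus\{v_1,v\}$.
\item[\rm (b)] $j\ge2$, and hence $k$ is not adjacent to $v_1$.
\item[\rm (c)] If $t\ne v$ is a neighbor of $k$ on $C$, then the center of $S$ lies in the near side of $vkt$.
\item[\rm (d)] If the center of $S$ is a crossing, then $x$ has no neighbor on $C$.
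\end{itemize}
\end{lemma}
\begin{proof}
(a) If $t$ is such a neighbor, split along $vu_it$. The set $S$ lies in $G_2$ and satisfies (S0) there, so $G_1$ and $G_2$ are smaller canvases.

(b) If $j=1$, then $S$ satisfies (S1) in $G-v$, so $G-v$ is a canvas. The second assertion follows from Lemma~\ref{lem-basic}(a).

(c) Otherwise, split along $vkt$. The center of $S$ lies in $G_2$, where $S$ meets the outer cycle only in its first vertex $k$. Again $G_1$ and $G_2$ are smaller canvases.

(d) If $x$ has a neighbor $t\in C\setminus\{v_1\}$, then $kxt$ is a shield of $S$ in $G-v$, so $G-v$ is a canvas. If $x$ is adjacent to $v_1$, then the induced cycle $v_1vkx$ has $u_1$ inside, and by Lemma~\ref{lem-four}(b) it has the crossing outside. Replace its interior by the edge $v_1k$. This preserves (D), since $v_1$ was already adjacent to $S$. We obtain a smaller canvas, and $G$ is good by Lemma~\ref{lem-four}(a).
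\end{proof}

It remains to destroy the center of $S$.

\begin{proof}[Proof of Theorem~\ref{thm-gen}]
We first tie $k$ to $v$. Recall that $v$ has capacity $1$ and $k$ has capacity $4$. If $k$ has no neighbor on $C$ other than $v$, let $H=G$. Otherwise, let $t$ be the last such neighbor, and let $H$ be the near side of $vkt$, with outer cycle $v_1vkt\ldots v_n$. By Lemmas~\ref{lem-first}(c) and~\ref{lem-lin}, we can replace the far side by a factor $\ell=v+\lambda k+t$. We distinguish two cases.
\begin{itemize}
\item[(I)] \emph{Either $t$ does not exist, or $\lambda=1$ and $t\ne v_n$.} Lower the capacity of $k$ to $1$ and tie $k$ to $v$. If $t$ does not exist, let $D_0=\{v,k\}$. Otherwise, $\ell$ has become $t$, which lowers the capacity of $t$ to $1$. Tie $t$ using the edge $kt$, and let $D_0=\{v,k,t\}$.
\item[(II)] \emph{Either $\lambda=0$, or $\lambda=1$ and $t=v_n$.} We reduce $(v+k)(k+t)\ell$ to $k^3(v+k)(v+t)$. If $\lambda=0$, it suffices to save the edge $kt$ by (R4). Otherwise $t=0$, the product equals $k(v+k)^2=k^3$, and we use (R1). Now tie $k$ to $v$, and let $D_0=\{v,k\}$.
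\end{itemize}
In both cases $D_0$ is tied to a variable $\tau$. Exactly one remaining factor joins $\tau$ to a vertex of $C$, namely to the first vertex of $C$ in $H$ after $D_0$. By Lemma~\ref{lem-first}(a),
\begin{equation}\label{eq-vt}
\text{no interior vertex of $H$ is adjacent to both $v$ and $t$.}
\end{equation}

\textbf{Suppose that the center of $S$ is a vertex $z$.} It has no neighbor on $C$, so $k$ is its only neighbor in $D_0$. In case (I), we obtain the factor $k^3$ that lowers the capacity of $k$ in a particular way: we lower the capacity of $z$ to $2$ and save the edge $kz$. By~\eqref{eq-vt}, we can then remove $D_0$. In case (II), lower the capacity of $z$ to $1$ and tie $z$ using the edge $kz$. The only interior vertex of $H$ adjacent to both $v$ and $k$ is $u_{j-1}$, and it is not adjacent to $z$ by the choice of $k$. So we can remove $\{v,k,z\}$.

\textbf{Suppose that the center of $S$ is a crossing.} By Lemma~\ref{lem-first}(d), $k$ is the only neighbor of $x$ in $D_0$. By~\eqref{eq-vt}, $x'$ has at most two neighbors in $D_0$. If it has two, then these edges give $(\tau+x')^2=x'^2$, so $x'$ has capacity $2$. We then save the edge $xx'$, which lowers the capacity of $x$ to $1$. If $x'$ has only one neighbor in $D_0$, we lower the capacity of $x$ to $1$ directly. Tie $x$ using the edge $kx$, and let $D_1=D_0\cup\{x\}$. In both situations, $x'$ meets the requirements for removing $D_1$.

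Suppose that an interior vertex $h\ne x'$ of $H$, not in $D_1$, has at least three neighbors in $D_1$. By~\eqref{eq-vt}, it is adjacent to $k$, to $x$, and to one of $v$ and $t$. Lemma~\ref{lem-four}(c) shows that $h\ne y$. Hence $hkx$ bounds a face, and $h$ immediately precedes $x$ around $k$. Similarly, $hkv$ or $hkt$ bounds a face. By Lemma~\ref{lem-first}(c), $t$ comes after $x'$ around $k$, so this face is $hkv$ and $h=u_{j-1}$. Therefore, if $u=u_{j-1}$ is not adjacent to $x$, then we can remove $D_1$.

Assume that $u$ is adjacent to $x$. Its neighbors in $D_1$ are exactly $v$, $k$ and $x$, and it is adjacent to neither $y$ nor $x'$ by Lemma~\ref{lem-four}(c). Let $D=D_1\cup\{u\}$. If $u$ has degree four, discard its edges by taking the coefficient of $u^4$. Its fourth neighbor is adjacent to $v$ and $x$, so it is an interior vertex that already has a neighbor in $D_1$, and we can remove $D$.

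Finally, let $u$ have degree at least five. Its three edges to $D_1$ give $(\tau+u)^3=u^2(\tau+u)$. Lower the capacity of $u$ from $2$ to $1$, using the edge $uv_1$ if it is present, and tie $u$. By Lemma~\ref{lem-first}(a), $u$ has no neighbor on $C$ other than $v$ and $v_1$. Suppose that an interior vertex $h\ne x'$ of $H$, not in $D$, has at least three neighbors in $D$. Then $h$ is adjacent to $u$, and in particular $h\notin S$. The only common neighbors of $u$ and $k$ are $v$ and $x$, so $h$ is adjacent to two of $v$, $x$ and $t$. The pair $v,t$ is excluded by~\eqref{eq-vt}. If $h$ is adjacent to $v$ and $x$, then $huv$ and $hux$ bound faces, and $u$ has degree four. If $h$ is adjacent to $x$ and $t$, then the cycle $kxht$ separates $v$ from $y$. Since $v$ lies on $C$, the crossing is inside this cycle, contrary to Lemma~\ref{lem-four}(b). Hence there is no such vertex $h$, and we can remove $D$.

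In every case $P(G)$ survives, which contradicts the choice of $G$.
\end{proof}

\end{document}
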